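\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}

\title{K\"unneth Formulae for Symplectic Capacities of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ekeland--Hofer capacities of a Cartesian product have long been expected to be the min-plus convolution of those of the factors. Haim-Kislev and Ostrover conjectured a version of this formula for all $p$-products. We disprove both statements, and determine exactly for which $p$ and $k$ the formula for the $k$-th capacity holds for all convex bodies: it does if and only if $p=2$, or $k=1$, or $k=2$ and $p>2$. The main tool is a K\"unneth-type theorem for Clarke's dual filtration, in which $p=2$ corresponds to the categorical product of filtered spaces and $p\neq 2$ to their tensor product.
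\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic capacities are numerical invariants which obstruct symplectic embeddings. Ekeland and Hofer \cite{EH90} constructed a sequence $c_1\le c_2\le\cdots$ of them, now known to agree on star-shaped domains with the capacities of Gutt and Hutchings \cite{GH,GR}. For a convex body $K\subset\C^n$ they are persistence invariants. The body determines a filtered space with a circle action, and $c_k(K)$ is the time at which the cohomological index of the filtration reaches $k$. Explicit values are available for few domains. Our goal is to decide whether the capacities of a product can be computed from those of its factors.

There is a product for each $1\le p\le\infty$. Let $K\subset\C^n$ and $T\subset\C^m$ be convex bodies, always with the origin in the interior, and let $\|\cdot\|_K,\|\cdot\|_T$ be their gauges. Then
\[
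K\times_pT=\{(x,y):\|x\|_K^p+\|y\|_T^p\le 1\},\qquad K\times_\infty T=K\times T .
\]
For $p\ne2$ put $r=p/(p-2)$, with $r=1$ if $p=\infty$, and
\[
s\oplus_p t=(s^r+t^r)^{1/r},\qquad s\oplus_2t=\max\{s,t\}.
\]
With the convention $c_0=0$, define
\[
F_k^p(K,T)=
\begin{cases}
\displaystyle\min_{i+j=k,\ i,j\ge0}\ c_i(K)\oplus_p c_j(T), & p\ge 2,\\[3mm]
\displaystyle\max_{i+j=k+1,\ i,j\ge1}\ c_i(K)\oplus_p c_j(T), & p<2 .
\end{cases}
\]
Haim-Kislev and Ostrover \cite{HO} conjectured, even for star-shaped domains, that
\begin{equation}\label{eq:conj}
c_k(K\times_pT)=F^p_k(K,T).
\end{equation}
The case $p=\infty$ is the older \emph{Cartesian product formula}
\begin{equation}\label{eq:cart}
c_k(K\times T)=\min_{i+j=k}\big(c_i(K)+c_j(T)\big),
\end{equation}
which is stated in the survey \cite{CHLS}. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $1\le p\le\infty$ and $k\ge1$. The identity \eqref{eq:conj} holds for all convex bodies $K,T$ if and only if
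\[
p=2,\qquad\text{or}\qquad k=1,\qquad\text{or}\qquad k=2\text{ and }p>2 .
\]
Moreover, writing $F=F^p_k(K,T)$ and $\lambda=2^{|1-2/p|}$, one always has
\[
\lambda^{-1}F\le c_k(K\times_pT)\le F\quad (p\ge2),\qquad
F\le c_k(K\times_pT)\le\lambda F\quad (p<2).
\]
\end{theorem}

The smallest of our counterexamples can be written down at once. Let $E(a_1,\dots,a_n)=\{z:\sum\pi|z_i|^2/a_i\le1\}$.

\begin{corollary}\label{cor:intro}
Let $D=E(\tfrac13)\subset\C$ and $T=\operatorname{conv}\big(E(\tfrac13,\tfrac23,\tfrac23)\cup E(1,\tfrac12,\tfrac12)\big)\subset\C^3$. Then
\[
c_3(D\times T)=\tfrac{14}{15},\qquad\text{whereas}\qquad \min_{i+j=3}\big(c_i(D)+c_j(T)\big)=1 .
\]
\end{corollary}

Table \ref{tab} lists the terms of the minimum. The true value is $c_1(D)+c_1(T)$, a sum whose indices add up to $2$ and not to $3$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$(i,j)$ & $c_i(D)$ & $c_j(T)$ & sum\\ \hline
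$(0,3)$ & $0$ & $1$ & $1$\\
$(1,2)$ & $1/3$ & $2/3$ & $1$\\
$(2,1)$ & $2/3$ & $3/5$ & $19/15$\\
$(3,0)$ & $1$ & $0$ & $1$\\ \hline
\end{tabular}
\medskip
\caption{The right-hand side of \eqref{eq:cart} in Corollary \ref{cor:intro}.}\label{tab}
\end{table}

\subsection{Sketch of proof}
Gakhar and Perea \cite{GP} distinguish two products of filtrations $\{X_s\}$ and $\{Y_t\}$. One is the categorical product $X_L\times Y_L$. The other is the tensor product $\bigcup_{s+t=L}X_s\times Y_t$. We show that the filtration of $K\times_pT$ is governed by the first when $p=2$, and by a reparametrization of the second when $p\neq2$.

For $p=2$ this reduces \eqref{eq:conj} to the additivity of the index under joins, which follows from the ordinary K\"unneth formula. For $p>2$ the relevant space is a union of joins $X_s*Y_t$ over $s\oplus_pt\le L$ (Theorem \ref{thm:kunneth}). Formula \eqref{eq:conj} says that the index of this union is attained on one of its members. That gives one inequality, but gluing can raise the index further. We exhibit this by writing part of the union as the zero set of a single equivariant function. For $p<2$ the opposite happens. The tensor product splits into two pieces, each with smaller index than \eqref{eq:conj} predicts.

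\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls the index and Clarke's filtration. Section \ref{sec:products} defines the product filtrations and proves a comparison lemma. Sections \ref{sec:cat} and \ref{sec:tensor} contain the K\"unneth formulae and the positive part of Theorem \ref{thm:main}. Section \ref{sec:app} gives the counterexamples and an application to decompositions of the ball.

\subsection{Related work}
Formula \eqref{eq:cart} is attributed in \cite{CHLS} to an unpublished communication of Chekanov. We know of no published proof and of no earlier counterexample. For convex toric domains it follows from the computations in \cite{GH}. Haim-Kislev and Ostrover \cite{HO} proved \eqref{eq:conj} for $k=1$ and convex bodies. They also proved it for convex toric domains when $p\ge2$, and for concave toric domains when $p\le2$.

K\"unneth theorems for symplectic homology and for filtered complexes appear in \cite{Oa,PSS}. The two product filtrations, their treatment by homotopy colimits, and their comparison up to a factor $2$ are taken from \cite{GP}. The constant $\lambda$ above is the counterpart of that factor. Our search for a counterexample was guided by knot Floer homology. There, the invariants $V_k$ of a connected sum obey a min-plus formula for $L$-space knots \cite{BL}, but only an inequality in general \cite{BCG}. Testing Clarke's functional on round circles is a standard device; see for instance \cite{AO}.

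\section{Preliminaries}\label{sec:prelim}

Cohomology is singular, with rational coefficients, and $S^1=\R/\Z$. Equivariant maps are assumed continuous.

\subsection{The cohomological index}
For an $S^1$-space $X$, let $e\in H^2(X_{S^1})$ be the Euler class of the circle bundle $X\times ES^1\to X_{S^1}$ over the Borel construction. The \emph{Fadell--Rabinowitz index} \cite{FR} is
\[
\ind X=\inf\{k\ge0: e^k=0\},\qquad \ind\emptyset=0 .
\]
We use the following standard properties.
\begin{itemize}
\item[(I1)] If there is an equivariant map $X\to Y$, then $\ind X\le\ind Y$.
\item[(I2)] If $U,V$ are invariant and open, then $\ind(U\cup V)\le\ind U+\ind V$. If they are disjoint, then $\ind (U\cup V)=\max\{\ind U,\ind V\}$.
\item[(I3)] $\ind(\C^d\smallsetminus0)=d$ for the action by scalar multiplication.
\item[(I4)] If $\ind X\ge k\ge1$, then there is a principal circle bundle $P\to Z$ over a finite complex of dimension $2k-2$, with $e^{k-1}\ne0$ in $H^*(Z)$, and an equivariant map $P\to X$.
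\end{itemize}
For (I4), assemble $Z$ from the simplices of a singular cycle on which $e^{k-1}$ is nonzero, and pull back the bundle. In particular, the index is detected on compact invariant subsets.

\subsection{Clarke's filtration}
Let $\mathcal H_n$ be the Hilbert space of loops $\xi=\sum_{j\neq0}\xi_je^{2\pi ijt}$ in $L^2(S^1,\C^n)$ with mean zero. The circle acts by time shifts. Let $h_K$ be the support function of $K$, and put
\[
A(\xi)=\sum_{j\ne0}\frac{|\xi_j|^2}{j},\qquad I_K(\xi)=\pi\int_0^1h_K(\xi(t))^2\,dt .
\]
The number $A(\xi)$ is $4\pi$ times the symplectic area enclosed by a primitive of $\xi$. The quotient $I_K/A$ is Clarke's dual action functional \cite{Cl}, and its sublevel sets are
\[
\Lambda_L(K)=\{\xi\in\mathcal H_n: I_K(\xi)<L\,A(\xi)\},\qquad L>0 .
\]

\begin{theorem}[Matijevi\'c \cite{Ma}; Gutt--Ramos \cite{GR}]\label{thm:ident}
The $k$-th Gutt--Hutchings and Ekeland--Hofer capacities of a convex body $K$ both equal
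\[
c_k(K)=\inf\{L:\ind\Lambda_L(K)\ge k\}.
\]
\end{theorem}

Min-max values of this kind go back to \cite{EH87}. The first identification is in \cite{Ma}, and the equality of the two capacities is in \cite{GR}. All three quantities are monotone under inclusion and $2$-homogeneous under scaling, so the smooth, strongly convex case implies the general one. By (I4),
\begin{equation}\label{eq:count}
\ind\Lambda_L(K)\ge k\iff c_k(K)<L .
\end{equation}
In particular, $c_1(K)$ is the infimum of $I_K$ on $\{A=1\}$.

For $E=E(a_1,\dots,a_n)$ we have $\pi h_E(\zeta)^2=\sum a_i|\zeta_i|^2$. The number $c_k(E)$ is the $k$-th smallest of the positive integer multiples of $a_1,\dots,a_n$, counted with repetitions \cite{EH90}.

\begin{lemma}\label{lem:test}
Suppose $K\subset\C^n$ is invariant under multiplication by unit scalars. Let $\Gamma:\C^n\smallsetminus0\to\C^d$ be equivariant, with $d<n$. If $\pi h_K(\zeta)^2\le R|\zeta|^2$ whenever $\Gamma(\zeta)=0$, then $c_{n-d}(K)\le R$.
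\end{lemma}

\begin{proof}
Let $L>R$ and $U=\{\zeta:\pi h_K(\zeta)^2<L|\zeta|^2\}$. The open sets $U$ and $\{\Gamma\ne0\}$ cover $\C^n\smallsetminus0$, so $\ind U\ge n-d$ by (I1)--(I3). The map $\zeta\mapsto\zeta e^{2\pi it}$ sends $U$ equivariantly into $\Lambda_L(K)$.
\end{proof}

\subsection{Support functions of $p$-products}
Let $1/p+1/q=1$ and
\[
N_p(u,v)=(u^{q/2}+v^{q/2})^{2/q}\qquad(u,v\ge0),
\]
with $N_1=\max$. Duality of $\ell^p$ and $\ell^q$ gives
\[
\pi h_{K\times_pT}(\zeta,\zeta')^2=N_p\big(\pi h_K(\zeta)^2,\ \pi h_T(\zeta')^2\big).
\]
Note that $2/q-1=1-2/p=1/r$. For $s,t>0$ and $\tau\in[0,1]$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
N_p\big((1-\tau)s,\tau t\big)\ \begin{cases}\le s\oplus_pt,&p\ge2,\\ \ge s\oplus_pt,&p<2.\end{cases}
\end{equation}
For $p\ne2$, equality holds at $\tau=t^r/(s^r+t^r)$, and $\oplus_p$ is strictly increasing in each variable. Also,
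\begin{equation}\label{eq:oplus}
\begin{aligned}
\max\{s,t\}&<s\oplus_pt\le\lambda\max\{s,t\}&&(p>2),\\
\lambda^{-1}\min\{s,t\}&\le s\oplus_pt<\min\{s,t\}&&(p<2).
\end{aligned}
\end{equation}

\section{Products of Filtered $S^1$-Spaces}\label{sec:products}

Fix $K\subset\C^n$ and $T\subset\C^m$. Let
\[
X=\{x\in\mathcal H_n:A(x)=1\},\qquad f=I_K|_X,\qquad X_s=\{f<s\},
\]
and define $Y,g,Y_t$ in the same way from $T$. Since $\Lambda_s(K)\cong X_s\times(0,\infty)$, these two spaces have the same index.

\begin{definition}
The \emph{$p$-product filtration} is
\[
W_L=\{(x,y)\in X\times Y: f(x)\oplus_pg(y)<L\},
\]
with the diagonal action. For $p\ge2$ we have $W_L\subset X_L\times Y_L$, and we set
\[
J_L=\hocolim\big(X_L\longleftarrow W_L\longrightarrow Y_L\big),
\]
the double mapping cylinder of the two projections.
\end{definition}

For $p=2$, $W_L=X_L\times Y_L$ is the categorical product, and $J_L$ is the join $X_L*Y_L$. For $p\ne2$,
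\[
W_L=\bigcup_{s\oplus_pt=L}X_s\times Y_t .
\]
After the increasing change of parameter $s\mapsto s^r/r$, this is the tensor product filtration of \cite{GP}.

The next lemma is presumably known. We include a proof.

\begin{lemma}\label{lem:join}
For any $S^1$-spaces $U$ and $V$, $\ind(U*V)=\ind U+\ind V$.
\end{lemma}

\begin{proof}
The join is covered by two invariant open sets which map to $U$ and to $V$. This gives ``$\le$''.

For the converse, assume both spaces are nonempty. Take integers $1\le a\le\ind U$ and $1\le b\le\ind V$, and bundles $P\to Z$ and $Q\to Z'$ as in (I4). Since $\dim Z=2a-2$, the first bundle is classified by a map to $\C P^{a-1}$. Hence there is an equivariant map $\alpha:P\to S^{2a-1}$.

Because $Z$ has no cohomology above degree $2a-2$, the Gysin map $H^{2a-1}(P)\to H^{2a-2}(Z)$ is an isomorphism. By naturality,
\begin{equation}\label{eq:gysin}
\alpha^*\ne0\text{ in degree }2a-1\iff e^{a-1}\neq0\text{ in }H^*(Z).
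\end{equation}
So $\alpha^*\ne0$ in that degree. Likewise we get $\beta:Q\to S^{2b-1}$ with $\beta^*\ne0$ in degree $2b-1$. By the K\"unneth formula for joins, the map $\alpha*\beta:P*Q\to S^{2(a+b)-1}$ is nonzero on cohomology in degree $2(a+b)-1$.

The action on $P*Q$ is free. Its quotient is the double mapping cylinder of $Z\leftarrow(P\times Q)/S^1\to Z'$, whose middle term is a circle bundle over $Z\times Z'$. So the quotient has no cohomology above degree $2(a+b)-2$. The criterion \eqref{eq:gysin} therefore applies to $\alpha*\beta$ and gives $\ind(P*Q)\ge a+b$. Finally, $P*Q$ maps equivariantly to $U*V$.
\end{proof}

\subsection{A comparison lemma}
Unless $p=2$, the functional $I_{K\times_pT}$ is not a function of $I_K$ and $I_T$. We replace it by one that is. Let
\[
M_L=\big\{(\xi,\eta)\in\mathcal H_n\times\mathcal H_m: N_p\big(I_K(\xi),I_T(\eta)\big)<L\big(A(\xi)+A(\eta)\big)\big\}.
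\]

\begin{lemma}\label{lem:compare}
For all $p$ and $L$, $\ind\Lambda_L(K\times_pT)=\ind M_L$.
\end{lemma}

\begin{proof}
Put $\ell_K(\xi)=\int_0^1h_K(\xi)\,dt$ and
\[
O_L=\big\{(\xi,\eta): N_p\big(\pi\ell_K(\xi)^2,\pi\ell_T(\eta)^2\big)<L\big(A(\xi)+A(\eta)\big)\big\}.
\]
This set is open and invariant. It contains $M_L$ by the Cauchy--Schwarz inequality. It contains $\Lambda_L(K\times_pT)$ by the Cauchy--Schwarz inequality and the convexity of the $\ell^q$-norm. By (I1) and (I4), it suffices to map each compact invariant set $C\subset O_L$ equivariantly into $M_L\cap\Lambda_L(K\times_pT)$.

Truncation of Fourier series is equivariant and converges uniformly on $C$. So we may assume that $C$ consists of trigonometric polynomials of bounded degree.

Fix $\varepsilon>0$. Given $\xi$, let $\varphi:\R\to\R$ be the $C^1$ diffeomorphism determined by
\[
\varphi'=\frac{h_K(\xi)+\varepsilon}{\ell_K(\xi)+\varepsilon},\qquad\int_0^1(\varphi(t)-t)\,dt=0 .
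\]
It satisfies $\varphi(t+1)=\varphi(t)+1$. Define $\xi^\natural\in\mathcal H_n$ by $\xi^\natural(\varphi(t))=\xi(t)/\varphi'(t)$.

The map $\xi\mapsto\xi^\natural$ is continuous on polynomials of bounded degree. It is equivariant, because replacing $\xi$ by $\xi(\cdot+\theta)$ replaces $\varphi$ by $\varphi(\cdot+\theta)-\theta$. A primitive of $\xi^\natural$ is a reparametrization of a primitive of $\xi$, so $A(\xi^\natural)=A(\xi)$. Also $h_K(\xi^\natural)\le\ell_K(\xi)+\varepsilon$ pointwise.

Define $\eta^\natural$ in the same way using $T$. Then both $I_{K\times_pT}(\xi^\natural,\eta^\natural)$ and $N_p(I_K(\xi^\natural),I_T(\eta^\natural))$ are at most
\[
N_p\big(\pi(\ell_K(\xi)+\varepsilon)^2,\ \pi(\ell_T(\eta)+\varepsilon)^2\big).
\]
For small $\varepsilon$, this is less than $L(A(\xi)+A(\eta))$ on all of $C$, by compactness.
\end{proof}

\section{A K\"unneth formula for the categorical product}\label{sec:cat}

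\begin{theorem}\label{thm:cat}
For all convex bodies $K,T$ and all $L>0$,
\[
\ind\Lambda_L(K\times_2T)=\ind\Lambda_L(K)+\ind\Lambda_L(T).
\]
Consequently, the capacities of $K\times_2T$ are obtained by merging the two sequences:
\begin{equation}\label{eq:merge}
c_k(K\times_2T)=\min_{i+j=k}\max\{c_i(K),c_j(T)\}=\max_{\substack{i+j=k+1\\ i,j\ge1}}\min\{c_i(K),c_j(T)\}.
\end{equation}
\end{theorem}

\begin{proof}
Here $I_{K\times_2T}(\xi,\eta)=I_K(\xi)+I_T(\eta)$. So every point of $\Lambda_L(K\times_2T)$ has $\xi\in\Lambda_L(K)$ or $\eta\in\Lambda_L(T)$, and (I2) gives ``$\le$''.

The formula
\begin{equation}\label{eq:joinmap}
(x,y,\tau)\longmapsto(\sqrt{1-\tau}\,x,\ \sqrt\tau\,y)
\end{equation}
defines an equivariant map $X_L*Y_L\to\Lambda_L(K\times_2T)$, so Lemma \ref{lem:join} gives ``$\ge$''.

By \eqref{eq:count}, each of the three numbers in \eqref{eq:merge} is less than $L$ exactly when $\ind\Lambda_L(K)+\ind\Lambda_L(T)\ge k$.
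\end{proof}

\section{A K\"unneth formula for the tensor product}\label{sec:tensor}

\begin{theorem}\label{thm:kunneth}
Let $K$ and $T$ be convex bodies.
\begin{enumerate}
\item If $p>2$, then $\ind\Lambda_L(K\times_pT)=\ind J_L$ for all $L>0$.
\item If $p<2$ and $L\le\min\{c_1(K),c_1(T)\}$, then $\ind\Lambda_L(K\times_pT)=\ind W_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compare} we may work with $M_L$. For $(\xi,\eta)\in M_L$ write
\[
a=A(\xi),\qquad b=A(\eta),\qquad N=N_p(I_K(\xi),I_T(\eta))>0 .
\]
Put $x=\xi/\sqrt a$ when $a>0$, and $y=\eta/\sqrt b$ when $b>0$.

(1) By \eqref{eq:holder}, formula \eqref{eq:joinmap} maps $J_L$ equivariantly into $M_L$. Hence $\ind J_L\le\ind M_L$.

For the converse, define invariant continuous functions on $M_L$ by
\[
\theta_1=(I_K(\xi)/N)^{q/2},\qquad\theta_2=(I_T(\eta)/N)^{q/2}.
\]
They add up to $1$. Since $N<L(a+b)$, the open sets
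\[
U=\{\theta_1N<La\},\qquad V=\{\theta_2N<Lb\}
\]
cover $M_L$. On $U$ we have $a>0$, hence $\theta_1>0$, and
\[
f(x)=\frac{\theta_1^{2/q}N}{a}<L\,\theta_1^{2/q-1}=L\,\theta_1^{1/r}\le L .
\]
Similarly $g(y)<L\,\theta_2^{1/r}\le L$ on $V$. On $U\cap V$ it follows that $f(x)^r+g(y)^r<L^r$, that is, $(x,y)\in W_L$.

We thus have an equivariant map of diagrams
\[
(U\leftarrow U\cap V\to V)\longrightarrow(X_L\leftarrow W_L\to Y_L).
\]
The homotopy colimit of the left diagram projects to $M_L$. By the Mayer--Vietoris sequence, this projection is an isomorphism in equivariant cohomology. Hence $\ind M_L\le\ind J_L$.

(2) If $b\le0$ at a point of $M_L$, then $I_K(\xi)\le N<La$. This gives $f(x)<L\le c_1(K)$, which is impossible. So $b>0$, and likewise $a>0$. By \eqref{eq:holder},
\[
(a+b)\big(f(x)\oplus_pg(y)\big)\le N_p\big(af(x),bg(y)\big)=N<L(a+b).
\]
Thus $(\xi,\eta)\mapsto(x,y)$ is an equivariant map $M_L\to W_L$. In the other direction, \eqref{eq:joinmap} with $\tau=g(y)^r/(f(x)^r+g(y)^r)$ maps $W_L$ equivariantly into $M_L$.
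\end{proof}

\subsection{Capacity formulae}
Write $c_k=c_k(K\times_pT)$ and $F_k=F_k^p(K,T)$.

\begin{corollary}\label{cor:big}
If $p>2$, then $\lambda^{-1}F_k\le c_k\le F_k$, and
\begin{equation}\label{eq:lower}
c_k\ge\min\big\{c_k(K),\ c_k(T),\ c_1(K)\oplus_pc_1(T)\big\}.
\end{equation}
In particular, $c_1=F_1$ and $c_2=F_2$.
\end{corollary}

\begin{proof}
Let $i+j=k$ and $L>c_i(K)\oplus_pc_j(T)$. If $i=0$ or $j=0$, then $Y_L$ or $X_L$ has index at least $k$, and so does $J_L$. Otherwise choose $s>c_i(K)$ and $t>c_j(T)$ with $s\oplus_pt\le L$. Then $X_s*Y_t$ maps to $J_L$, and $\ind J_L\ge i+j$ by Lemma \ref{lem:join}. This proves $c_k\le F_k$.

The inclusion $K\times_2T\subset K\times_pT$, together with \eqref{eq:merge} and \eqref{eq:oplus}, gives $c_k\ge\lambda^{-1}F_k$.

Now let $L$ be the right-hand side of \eqref{eq:lower}. Then $W_L=\emptyset$, so $J_L=X_L\sqcup Y_L$. Both pieces have index less than $k$ by \eqref{eq:count}, so $c_k\ge L$. For $k\le2$ this $L$ equals $F_k$.
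\end{proof}

\begin{corollary}\label{cor:small}
If $p<2$, then $F_k\le c_k\le\lambda F_k$, and $c_1=F_1$.
\end{corollary}

\begin{proof}
Let $i+j=k+1$ with $i,j\ge1$. Put $s=c_i(K)$, $t=c_j(T)$ and $L=s\oplus_pt$. Suppose that $I_K(\xi)\ge sA(\xi)$ and $I_T(\eta)\ge tA(\eta)$. Applying \eqref{eq:holder} to the positive parts of $A(\xi)$ and $A(\eta)$ shows that $(\xi,\eta)\notin M_L$.

So $M_L$ is covered by the preimages of $\Lambda_s(K)$ and $\Lambda_t(T)$. By \eqref{eq:count}, $\ind M_L\le(i-1)+(j-1)=k-1$. This proves $c_k\ge F_k$.

The inclusion $K\times_pT\subset K\times_2T$, with \eqref{eq:merge} and \eqref{eq:oplus}, gives $c_k\le\lambda F_k$. Finally, $F_1<\min\{c_1(K),c_1(T)\}$, and $W_L\ne\emptyset$ for $L>F_1$. So $c_1\le F_1$ by Theorem \ref{thm:kunneth}(2).
\end{proof}

\section{Applications and Discussion}\label{sec:app}

To finish the proof of Theorem \ref{thm:main}, we need counterexamples for $p>2$, $k\ge3$, and for $p<2$, $k\ge2$.

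\subsection{Application: the Cartesian product formula}
Fix $k\ge3$. Let $D=E(\frac13)\subset\C$ and $T=\operatorname{conv}(E_1\cup E_2)\subset\C\oplus\C^{k-1}$, where
\[
E_1=E(\tfrac13,\tfrac23,\dots,\tfrac23),\qquad E_2=E(1,\tfrac12,\dots,\tfrac12).
\]

\begin{prop}\label{prop:big}
For every $2<p\le\infty$,
\[
c_k(D\times_pT)\ \le\ R:=\max\big\{\tfrac23,\ \tfrac13\oplus_p\tfrac35\big\}\ <\ F_k^p(D,T).
\]
For $p=\infty$, we have $c_k(D\times T)=\frac{14}{15}$ and $F_k^\infty(D,T)=1$.
\end{prop}

\begin{proof}
For a unit vector $(u,v)\in\C\oplus\C^{k-1}$ with $w=|u|^2$,
\begin{equation}\label{eq:hT}
\pi h_T(u,v)^2=\max\Big\{\frac23-\frac w3,\ \frac12+\frac w2\Big\}.
\end{equation}
This function of $w$ has minimum $\frac35$, attained at $w=\frac15$. It is at most $\frac23$ for $w\le\frac15$, and at most $1$ everywhere. Hence $T$ contains the ball $E(\frac35,\dots,\frac35)$, as well as $E_1$ and $E_2$. Monotonicity gives the lower bounds in
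\[
c_1(T)=\tfrac35,\qquad c_{k-1}(T)=\tfrac23,\qquad c_k(T)=1 .
\]
The upper bounds follow from Lemma \ref{lem:test} with $\Gamma$ linear. Its kernel is, respectively, a line with $w=\frac15$, the subspace $u=0$, and the whole space. Also $c_i(D)=i/3$.

Now consider the terms $c_i(D)\oplus_pc_{k-i}(T)$ of $F_k^p(D,T)$.
\begin{itemize}
\item For $i=0$ and $i=k$, they are at least $1$.
\item For $i=1$, the term is $\frac13\oplus_p\frac23$.
\item For $2\le i\le k-1$, they are at least $\frac23\oplus_p\frac35$.
\end{itemize}
Since $R\le\frac13+\frac35=\frac{14}{15}$, all of these exceed $R$ by \eqref{eq:oplus} and strict monotonicity. For $p=\infty$ their minimum is $1$.

It remains to bound $c_k(D\times_pT)$. For $(z,u,v)\in\C\oplus\C\oplus\C^{k-1}$ let $\delta=|v|^2-4|u|^2$, and define
\[
\Gamma(z,u,v)=\max\{\delta,0\}\,z+\max\{-\delta,0\}\,u\ \in\C .
\]
This function is continuous and equivariant. Let $\zeta=(z,u,v)$ be a unit vector with $\Gamma(\zeta)=0$. There are three cases.
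\begin{itemize}
\item If $\delta<0$, then $u\ne0$, so $\Gamma(\zeta)\neq0$. This case does not occur.
\item If $\delta>0$, then $z=0$ and $|u|^2<\frac15$. By \eqref{eq:hT}, $\pi h_{D\times_pT}(\zeta)^2\le\frac23$.
\item If $\delta=0$, then $\pi h_T(u,v)^2=\frac35(1-|z|^2)$. By \eqref{eq:holder},
\[
\pi h_{D\times_pT}(\zeta)^2=N_p\big(\tfrac13|z|^2,\ \tfrac35(1-|z|^2)\big)\le\tfrac13\oplus_p\tfrac35 .
\]
\end{itemize}
Lemma \ref{lem:test}, with $n=k+1$ and $d=1$, gives $c_k(D\times_pT)\le R$. For $p=\infty$, the matching lower bound $\frac{14}{15}$ is \eqref{eq:lower}.
\end{proof}

The case $k=3$, $p=\infty$ is Corollary \ref{cor:intro}. The inequality is strict, so it persists for nearby smooth, strongly convex factors.

\begin{remark}
No other formula in the first three capacities of the factors can replace \eqref{eq:cart} for $k=3$. Indeed, $E=E(\frac35,\frac23,1)$ has the same first three capacities as $T$. But $D\times E$ is a convex toric domain, and the formula of \cite{GH} gives $c_3(D\times E)=1$.
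\end{remark}

\begin{remark}
Since Proposition \ref{prop:big} contradicts a formula stated in the literature, we check it against the original definition in \cite{EH90}, without Theorem \ref{thm:ident}. The lower bound on $F^p_k$ used only monotonicity and the values on ellipsoids, so only the upper bound is at issue.

Let $B=D\times_pT$. Split $H^{1/2}(S^1,\C^{k+1})=\mathcal E^-\oplus\mathcal E^0\oplus\mathcal E^+$ by the sign of the frequency, and let $S^+$ be the unit sphere of $\mathcal E^+$. By definition, $c_k(B)$ is the infimum of $\sup_Z\mathcal A_H$, where
\[
\mathcal A_H(x)=\pi\sum_jj|x_j|^2-\int_0^1H(x)\,dt .
\]
Here $H\ge0$ vanishes near $B$ and is a large nonresonant multiple of $|\cdot|^2$ at infinity. The set $Z$ is invariant, and $h(Z)\cap S^+$ has index at least $k$ for every $h$ in a certain group of equivariant homeomorphisms.

Let $Z_0$ be the space of loops with $x_j=0$ for $j\ge2$. It is shown in \cite{EH90} that $Z_0$ satisfies the index condition with $k+1$ in place of $k$. Let $Z=\{x\in Z_0:\Gamma(x_1)=0\}$. The complement $Z_0\smallsetminus Z$ maps equivariantly to $\C\smallsetminus0$. So $Z$ satisfies the condition with $k$, by the continuity and subadditivity of the index \cite{FR}.

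For $x\in Z$,
\[
|x_1|^2=\int_0^1\operatorname{Re}\langle x,\,x_1e^{2\pi it}\rangle\,dt\le h_B(x_1)\int_0^1\|x\|_B\,dt .
\]
Since $\pi h_B(x_1)^2\le R|x_1|^2$, this gives $\pi|x_1|^2\le R\int_0^1\|x\|_B^2\,dt$. Choose $H\ge R(\|\cdot\|_B^2-1-\varepsilon)$. Then $\mathcal A_H\le R(1+\varepsilon)$ on $Z$, and hence $c_k(B)\le R$.
\end{remark}

\subsection{Application: $p$-products with $p<2$}
Fix $k\ge2$. For $\zeta=(u,v)\in\C\oplus\C^k$ nonzero, put $w(\zeta)=|u|^2/|\zeta|^2$ and
\[
G(\zeta)=\big(1+\varepsilon\phi(w(\zeta))\big)|\zeta|^2,\qquad\phi(w)=(1-w)(1+10w).
\]
Note that $\phi\ge0$ on $[0,1]$ and $\phi\ge1$ on $[0,\frac12]$. Also $\phi(0)=1$, $\phi(\frac12)=3$ and $\phi(1)=0$.

The function $G$ is $2$-homogeneous. Away from the origin its Hessian is $2\,\mathrm{Id}+O(\varepsilon)$, uniformly. Fix $0<\varepsilon<\frac16$ so small that $G-\frac34|\cdot|^2$ is convex. Then $G=\pi h_K^2$ for a convex body $K\subset\C^{k+1}$. Let $T=E(1,\dots,1,1+\varepsilon)\subset\C^k$.

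\begin{prop}\label{prop:small}
For every $1\le p<2$, we have $c_k(K\times_pT)>F^p_k(K,T)$.
\end{prop}

\begin{proof}
Since $G\ge|\cdot|^2$, we have $c_1(K)\ge1$. Apply Lemma \ref{lem:test} to the subspaces $v=0$ and $u=0$. This gives $c_1(K)=1$ and $c_k(K)\le1+\varepsilon$. Moreover $c_j(T)=1$ for $1\le j<k$, and $c_k(T)=1+\varepsilon$. Therefore
\[
F_k^p(K,T)\le1\oplus_p(1+\varepsilon)<L:=\min\big\{(1+\varepsilon)\oplus_p(1+\varepsilon),\ 1\oplus_p(1+3\varepsilon)\big\}.
\]
By \eqref{eq:oplus}, $L<1$, so Theorem \ref{thm:kunneth}(2) applies. It suffices to prove $\ind W_L\le k-1$.

Let $x\in X$. The function $G-\frac34|\cdot|^2$ is convex and invariant under unit scalars. Jensen's inequality, applied to $e^{-2\pi it}x(t)$, gives
\[
f(x)\ge G(x_1)+\tfrac34\sum_{j\ne1}|x_j|^2 .
\]
On the other hand, $1=A(x)\le|x_1|^2+\frac12\sum_{j\neq1}|x_j|^2$. It follows that
\begin{equation}\label{eq:fbound}
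f(x)<\tfrac32\ \Longrightarrow\ x_1\ne0\ \text{ and }\ f(x)\ge1+\varepsilon\phi(w(x_1)).
\end{equation}

For $y\in Y$, let $y'\in\C^{k-1}$ consist of the first $k-1$ coordinates of $y_1$. If $y'=0$, Parseval's identity gives $g(y)\ge(1+\varepsilon)|y_1|^2+\sum_{j\ne1}|y_j|^2\ge1+\varepsilon$. Thus
\begin{equation}\label{eq:gbound}
g(y)<1+\varepsilon\ \Longrightarrow\ y'\ne0 .
\end{equation}

Now let $(x,y)\in W_L$. Since $g\ge1$ and $L\le1\oplus_p(1+3\varepsilon)$, we have $f(x)<1+3\varepsilon<\frac32$. By \eqref{eq:fbound}, $x_1\neq0$ and $w(x_1)\ne\frac12$. So $W_L$ is the disjoint union of two invariant open sets.
\begin{itemize}
\item Where $w(x_1)>\frac12$, the first coordinate of $x_1$ is an equivariant map to $\C\smallsetminus0$. This piece has index at most $1$.
\item Where $w(x_1)<\frac12$, \eqref{eq:fbound} gives $f(x)\ge1+\varepsilon$. Since $L\le(1+\varepsilon)\oplus_p(1+\varepsilon)$, we get $g(y)<1+\varepsilon$. By \eqref{eq:gbound}, $y'$ is an equivariant map to $\C^{k-1}\smallsetminus0$. This piece has index at most $k-1$.
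\end{itemize}
By (I2), $\ind W_L\le k-1$.
\end{proof}

Theorem \ref{thm:main} now follows from Theorem \ref{thm:cat}, Corollaries \ref{cor:big} and \ref{cor:small}, and Propositions \ref{prop:big} and \ref{prop:small}.

\subsection{Application: decompositions of the ball}
In \cite{HO}, conjecture \eqref{eq:conj} is used to rule out $p$-decompositions of the ball. For smooth factors, our inequalities give this conclusion unconditionally. We use the fact that $c_1(K)<c_{n+1}(K)$ for a smooth, strongly convex body $K\subset\C^n$ \cite{GGM}.

\begin{corollary}
Let $K\subset\C^n$ and $T\subset\C^m$ be smooth and strongly convex, and let $p\ne2$. Then the interior of $K\times_pT$ is not symplectomorphic to a ball.
\end{corollary}

\begin{proof}
Let $l=n+m$. A ball in $\C^l$ has $c_1=c_l$. The Gutt--Hutchings capacities of a convex body depend only on the symplectomorphism type of its interior \cite{GH}. So it suffices to show $c_1(K\times_pT)<c_l(K\times_pT)$.

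We have $c_l(K)>c_1(K)$ and $c_l(T)>c_1(T)$. If $p>2$, each term on the right of \eqref{eq:lower}, with $k=l$, exceeds $\min\{c_1(K),c_1(T)\}=c_1(K\times_pT)$. If $p<2$, Corollary \ref{cor:small} gives
\[
c_l(K\times_pT)\ge c_l(K)\oplus_pc_1(T)>c_1(K)\oplus_pc_1(T)=c_1(K\times_pT).\qedhere
\]
\end{proof}

Two questions are left open. First, our positive results use convexity, and we have not proved the case $p=2$ for all star-shaped domains. Second, we do not know whether the constant $\lambda$ is optimal. For Cartesian products of convex bodies, the infimum of $c_k(K\times T)/F^\infty_k(K,T)$ lies between $\frac12$ and $\frac{14}{15}$.

\end{document}
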